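\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}{Notation}

\title{Sharp Eigenvalue Bounds for Sum-Rank-Metric Codes of Large Minimum Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalue bounds of Abiad, Khramova and Ravagnani for sum-rank-metric codes are explicit for minimum distance three and four. We prove an eigenvalue bound that is explicit for every minimum distance and every choice of matrix sizes, and we use it to determine the size of optimal, possibly nonlinear, codes in spaces with too many blocks to contain MSRD codes. For $t=q^s-1$ blocks of size $m\times m$ with $s\mid m$, the largest code of distance $tm-\Delta$ has $q^{mk}$ codewords, where $k=\lfloor\Delta/s\rfloor+1$, up to a factor independent of $m$. This holds for all $k<(q-1)(s-1)$, and the factor is $1+o(1)$ when $s\mid\Delta$ and $k=o(qs)$. The Singleton bound allows $q^{m(\Delta+1)}$ codewords. For a growing number of $n\times m$ blocks, we divide the rate bound induced by the first MRRW bound by $n$ on an explicit interval of relative distances. For large square blocks we improve the known rate bounds at every fixed relative distance.
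\end{abstract}

\section{Introduction}

The sum-rank metric measures a tuple of matrices by the sum of their ranks. It contains the Hamming metric and the rank metric, and its basic extremal problem is to find the largest code with a given minimum distance $d$. For $t\le q-1$ blocks of size $m\times m$ over $\F_q$, the problem is solved by linearized Reed--Solomon codes~\cite{MP}. They attain the Singleton bound, that is, they are MSRD. With many more blocks, MSRD codes cease to exist apart from trivial cases~\cite{BGR}; see~\cite{AZ,Fan} for recent work on their length. Such non-existence results do not say how far below the Singleton bound the optimum lies.

Abiad, Khramova and Ravagnani~\cite{AKR} approached the problem through the spectrum of the sum-rank-metric graph. They applied the Ratio-Type bound of~\cite{ACF}, made it explicit for $d=3$ and $d=4$, and left explicit bounds for larger $d$ as an open problem. Delsarte's linear program was then set up for this metric in~\cite{AGKP}, and a semidefinite program in~\cite{AKPZ}. These give the best known values in small spaces, where they can be solved numerically. For general parameters one has the closed-form bounds of~\cite{BGR}, bounds derived from covering codes~\cite{Liu}, and bounds induced from the Hamming metric.

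In this paper we replace the polynomials in one eigenvalue used in~\cite{AKR} by multilinear polynomials in the eigenvalues of the individual blocks. This gives a closed-form bound for all $d$ and all ambient spaces (Theorem~\ref{thm:main}). It is sharp for square blocks and large distances. If there are $t=q^s-1$ blocks of size $m\times m$ and $s$ divides $m$, then the largest size $A$ of a code of distance $tm-\Delta$ satisfies
\[
q^{mk}\le A\le 3qs\cdot q^{mk},\qquad k=\lfloor\Delta/s\rfloor+1,
\]
whenever $k<(q-1)(s-1)$ (Theorem~\ref{thm:sharp}). A factor $q^m$ in the size therefore costs exactly $s$ units of distance, where the Singleton bound charges one. The same theorem finds $A$ up to a factor $1+o(1)$, and the largest dimension of a linear code exactly, in infinite families. The optimal codes are linearized Reed--Solomon codes over $\F_{q^s}$, read over $\F_q$.

The method also applies when the blocks have a fixed size $n\times m$ and their number grows. On an explicit interval of relative distances, the rate is at most $1/n$ times the induced MRRW bound (Theorem~\ref{thm:mrrw}). For each fixed relative distance and large square blocks of even size, we obtain a rate bound that no Hamming-metric bound can induce (Corollary~\ref{cor:rate}).

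\paragraph{Outline.}
Section~\ref{sec:codes} contains the notation and the known results we need. In Section~\ref{sec:graph} we derive a spectral inequality and show that the Ratio-Type bound is weak for large blocks. The general bound is proved in Section~\ref{sec:new}. Section~\ref{sec:explicit} evaluates it, proves its sharpness, and treats a growing number of blocks. Section~\ref{sec:msrd} bounds how close a code can come to being MSRD.

\section{Sum-Rank-Metric Codes}\label{sec:codes}

Fix a prime power $q$ and tuples $\bfn=(n_1,\dots,n_t)$, $\bfm=(m_1,\dots,m_t)$ of positive integers with $n_i\le m_i$ and $m_1\ge\dots\ge m_t$. Put $N=\sum_i n_i$ and $V=\bigoplus_i\F_q^{n_i\times m_i}$. The \textbf{sum-rank} of $X\in V$ is $\srk(X)=\sum_i\rk(X_i)$. A \textbf{code of distance $d$} is a subset $\mC\subseteq V$ with $\srk(X-Y)\ge d$ for all distinct $X,Y\in\mC$.

\begin{notation}
We assume $1\le d\le N$ and write $\Delta=N-d$. The largest size of a code of distance $d$ is $A_q(\bfn,\bfm,d)$, or $A_q(t;n,m,d)$ if all $t$ blocks have size $n\times m$. The largest size of a $Q$-ary code of length $t$ and Hamming distance at least $y$ is $A^H_Q(t,y)$. For $X\in V$ we set
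\[
c_i(X)=n_i-\rk(X_i),\qquad x_i(X)=q^{c_i(X)}-1,\qquad x(X)=(x_1(X),\dots,x_t(X)).
\]
\end{notation}

Thus $x_i(X)$ counts the nonzero row vectors $v$ with $vX_i=0$, and $\srk(X)\ge d$ means $\sum_i c_i(X)\le\Delta$.

\subsection{Known Bounds and Constructions}

If all blocks have $m$ columns, each row can be read as a symbol of $\F_{q^m}$. This gives $A_q(\bfn,\bfm,d)\le A^H_{q^m}(N,d)$, and bounds obtained in this way are called \textbf{induced}~\cite{BGR}. One of them is the \textbf{Singleton bound} $q^{m(\Delta+1)}$. The Sphere-Packing, Projective Sphere-Packing and Total Distance bounds can also be found in~\cite{BGR}.

Our lower bounds come from the following result.

\begin{theorem}[see~\cite{MP}]\label{thm:lrs}
For $t\le q-1$ and $1\le k\le tm$, there is an $\F_q$-linear code in $(\F_q^{m\times m})^t$ of size $q^{mk}$ and distance $tm-k+1$.
\end{theorem}

We combine it with the standard device of field reduction.

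\begin{lemma}\label{lem:lift}
If $s\mid m$, $t<q^s$ and $1\le k\le tm/s$, then there is an $\F_q$-linear code in $(\F_q^{m\times m})^t$ of size $q^{mk}$ and distance $tm-(k-1)s$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:lrs} over $\F_{q^s}$ with blocks of size $m/s$. An $\F_{q^s}$-linear endomorphism of $\F_{q^s}^{m/s}\cong\F_q^m$ of rank $r$ has rank $sr$ over $\F_q$.
\end{proof}

\section{The Spectrum of the Sum-Rank-Metric Graph}\label{sec:graph}

The \textbf{sum-rank-metric graph} has vertex set $V$, with $X$ adjacent to $Y$ when $\srk(X-Y)=1$. It is a Cayley graph and a Cartesian product of $t$ bilinear forms graphs~\cite[Section~3]{AKR}. Fix a nontrivial additive character $\chi$ of $\F_q$. The characters $X\mapsto\chi(\sum_i\tr(Z_i^\top X_i))$, for $Z\in V$, form a basis of eigenvectors. The eigenvalue belonging to $Z$ is
\begin{equation}\label{eq:eig}
\lambda(Z)=\sum_{i=1}^t\frac{q^{m_i}x_i(Z)-(q^{n_i}-1)}{q-1}.
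\end{equation}
So $x_i$ is the eigenvalue of the $i$-th factor, up to an affine change of variable. We use the eigenvectors whose blocks have rank at most one.

For a code $\mC$, a set $I\subseteq\{1,\dots,t\}$ and a tuple $v=(v_i)_{i\in I}$ of nonzero vectors $v_i\in\F_q^{n_i}$, let $P(I,v)$ be the number of ordered pairs $(X,Y)\in\mC^2$ with $v_iX_i=v_iY_i$ for all $i\in I$. Write $m_I=\sum_{i\in I}m_i$.

\begin{lemma}\label{lem:pairs}
We have $P(I,v)\ge q^{-m_I}|\mC|^2$. If $i\notin I$ and $v_i\neq0$, then
\[
P(I\cup\{i\},(v,v_i))\ge q^{-m_i}P(I,v).
\]
\end{lemma}
\begin{proof}
Orthogonality of characters gives
\[
P(I,v)=q^{-m_I}\sum_{w\in\prod_{j\in I}\F_q^{m_j}}\ \Bigl|\sum_{X\in\mC}\chi\Bigl(\sum_{j\in I}v_jX_jw_j^\top\Bigr)\Bigr|^2 .
\]
For the first claim keep only the term $w=0$. For the second, use this formula for $I\cup\{i\}$ and keep only the terms with $w_i=0$.
\end{proof}

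The Ratio-Type bound sees only the sum in~\eqref{eq:eig}. After adding a constant to the polynomial, it reads $A_q(\bfn,\bfm,d)\le\sum_{Z\in V}f(\lambda(Z))/f(\lambda(0))$. Here $f$ is any polynomial of degree at most $d-1$ that is nonnegative on the spectrum and positive at $\lambda(0)$. The next result shows that for large square blocks no choice of $f$ is useful.

\begin{proposition}\label{prop:rt}
For $t\ge2$ blocks of size $m\times m$, every $d$ and every $f$, the Ratio-Type bound is at least $q^{(t-2)m^2-O(tm^{5/3})}$, with an absolute implied constant.
\end{proposition}
\begin{proof}
We may assume that $m$ is large. By~\eqref{eq:eig} we can regard $f$ as a polynomial in $y=\sum_i q^{m-\rk(Z_i)}$. Put $h=\lceil m^{2/3}\rceil$ and $u=1+\lceil N/\binom{h-1}{2}\rceil$. Then $2\le u\le t$ and $u\le2+O(tm^{-1/3})$.

Let the first two blocks of $Z$ have ranks $2\le r<r'\le h$, let the next $u-2$ blocks have rank $0$ or $1$, and let the others be invertible. Since $q^{-r}+q^{-r'}<1-1/q$, this produces $(u-1)\binom{h-1}{2}\ge d$ distinct values of $y$. They are congruent modulo $q^{m-h}$, and each has multiplicity at least $\mu=(q^{m^2}/4)^{t-u}$.

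Interpolate $f$ at $d$ of these values, $y_0<\dots<y_{d-1}$. At $y=tq^m$, the $j$-th Lagrange polynomial has absolute value at most
\[
\frac{(tq^h)^{d-1}}{j!\,(d-1-j)!}\le e^t(2q^h)^{N}.
\]
Hence $f(tq^m)\le e^t(2q^h)^N\sum_jf(y_j)$, and the bound is at least $\mu e^{-t}(2q^h)^{-N}$.
\end{proof}

\section{An Eigenvalue Bound for Every Minimum Distance}\label{sec:new}

\begin{notation}
Fix an integer $k$ with $1\le k\le t$. Let $b$ be the sum of the $t-k+1$ smallest among the $t$ numbers $(q^{n_i}-1)/q^{m_i}$. For real $c>0$ put
\[
g(c)=\Bigl(\frac{\Delta}{c}-k+1\Bigr)(q^c-1).
\]
With $c$ and $u$ running over integers, define
\[
\Lambda'=\max\bigl(\{0\}\cup\{g(c):1\le c\le\max_i n_i\}\bigr),\qquad
\Lambda''=\max\bigl(\{0\}\cup\{g(\Delta/u):k\le u\le\Delta\}\bigr),
\]
and $\Lambda=\min\{\Lambda',\Lambda''\}$. The $j$-th elementary symmetric polynomial is denoted by $e_j$.
\end{notation}

\begin{theorem}\label{thm:main}
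For every $k$ such that $\Lambda<b$,
\[
A_q(\bfn,\bfm,d)\le\frac{b}{b-\Lambda}\;q^{m_1+\dots+m_k}.
\]
\end{theorem}

In the Hamming metric this is a form of the shortened Plotkin bound. For $k=1$ it is close to the Plotkin bound for the Hamming-metric code associated with $\mC$ in~\cite{NSZ}, and to the count used for two-dimensional MSRD codes in~\cite{BC}.

The distance enters through the following lemma. Its first half is closely related to ratio inequalities for sums of Bernoulli variables~\cite{DW}. Its second half adapts a two-variable argument of Hoeffding~\cite{Hoe}.

\begin{lemma}\label{lem:ratio}
If $\srk(X)\ge d$ and $x=x(X)$, then $k\,e_k(x)\le\Lambda\,e_{k-1}(x)$.
\end{lemma}
\begin{proof}
Discard the zero entries of $x$ and suppose that $r$ entries remain. Then $x_i=q^{c_i}-1$ with $c_i\ge1$ and $\sum_ic_i\le\Delta$. If $r<k$ then $e_k(x)=0$, so assume $k\le r\le\Delta$.

\emph{The bound $\Lambda'$.} For $k=1$ we have $\sum_ix_i\le\Delta\max_i(x_i/c_i)\le\Lambda'$. Let $k\ge2$, and choose $z>0$ so that the numbers $p_i=x_i/(z+x_i)$ have sum $k-1$. Write $x^{(i)}$ for $x$ without its $i$-th entry, and put
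\[
z_i=\frac{e_{k-1}(x^{(i)})}{e_{k-2}(x^{(i)})},\qquad
p_i'=\frac{x_i}{z_i+x_i}=\frac{x_i\,e_{k-2}(x^{(i)})}{e_{k-1}(x)} .
\]
Then $\sum_ip_i'=k-1$ and $k\,e_k(x)/e_{k-1}(x)=\sum_ix_i(1-p_i')$.

Newton's inequality $e_{k-2}^2\ge e_{k-1}e_{k-3}$ shows that $e_{k-1}/e_{k-2}$ is nondecreasing in each variable. Therefore $x_i\ge x_j$ implies $z_i\le z_j$. Since $p_i'-p_i$ has the sign of $z-z_i$, there is a number $\xi$ with $(x_i-\xi)(p_i'-p_i)\ge0$ for all $i$. Summing gives $\sum_ix_ip_i'\ge\sum_ix_ip_i$, so
\[
\frac{k\,e_k(x)}{e_{k-1}(x)}\le\sum_ix_i(1-p_i)=z\sum_ip_i=(k-1)z .
\]
Some index $i$ satisfies $p_i/c_i\ge(k-1)/\Delta$. This rearranges to $(k-1)z\le g(c_i)\le\Lambda'$.

\emph{The bound $\Lambda''$.} Let $\Phi(w)$ be the value of $k\,e_k-\Lambda''e_{k-1}$ at $(w_1-1,\dots,w_r-1)$. It suffices to show that $\Phi\le0$ on the compact set given by $w_i\ge1$ and $\prod_iw_i\le q^\Delta$. Among the maximizers of $\Phi$, take one with the least $\sum_iw_i$.

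Suppose that $w_i\ne w_j$ both exceed $1$. Keep $w_iw_j$ and the other entries fixed. Then $w_i+w_j$ can be moved in both directions, and $\Phi$ is an affine function of it, because $\Phi$ is symmetric and affine in each variable. By maximality this function is constant. We can therefore decrease $w_i+w_j$, a contradiction.

So the maximizer has $u\le\Delta$ entries equal to some $y>1$, with $y^u\le q^\Delta$, and all other entries equal to $1$. If $u<k$ then $\Phi\le0$. Otherwise $(u-k+1)(y-1)\le g(\Delta/u)\le\Lambda''$, and
\[
\Phi=\binom{u}{k-1}(y-1)^{k-1}\bigl((u-k+1)(y-1)-\Lambda''\bigr)\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mC$ be a code of distance $d$ and size $M$, and put $K=q^{m_1+\dots+m_k}$. We may assume $M>K$. Let $|I|=k-1$ and $i\notin I$. The first part of Lemma~\ref{lem:pairs} gives $q^{-m_i}P(I,v)\ge M^2/K$. Together with the second part, this yields
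\[
P(I\cup\{i\},(v,v_i))-M\ \ge\ q^{-m_i}P(I,v)\,(1-K/M).
\]
The left side counts pairs of distinct codewords. Sum over all $I$, $v$, $i$ and $v_i$, and put $S=\sum_{I,v}P(I,v)=\sum_{X,Y\in\mC}e_{k-1}(x(X-Y))$. We obtain
\[
\sum_{X\ne Y}k\,e_k(x(X-Y))\ \ge\ b\,(1-K/M)\,S .
\]
By Lemma~\ref{lem:ratio} the left side is at most $\Lambda S$. As $S>0$, we conclude that $b(1-K/M)\le\Lambda$.
\end{proof}

\begin{remark}
The proof uses only Delsarte's inequalities~\cite{Del}. Theorem~\ref{thm:main} is therefore a closed-form estimate for the linear program of~\cite{AGKP}, and it is never below the optimum of that program. In the cases covered by Theorem~\ref{thm:sharp}, no bound, whether linear or semidefinite, can improve it by more than the factors stated there.
\end{remark}

\section{Explicit Bounds and Their Sharpness}\label{sec:explicit}

We begin with a choice of $k$ that divides $\Delta$ in the Singleton bound by a logarithm.

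\begin{corollary}\label{cor:log}
Let $\Delta\ge1$ and $\sigma=\log_q\bigl(tq^{n-m}/(5\Delta)\bigr)$. If $\sigma\ge1$, then
\[
A_q(t;n,m,d)\le\tfrac43\,q^{m(\lceil\Delta/\sigma\rceil+1)} .
\]
\end{corollary}
\begin{proof}
Take $k=\lceil\Delta/\sigma\rceil+1$. Then $k-1\le\Delta\le t/10$, so $b\ge0.45\,tq^{n-m}$. Since $\Delta\le(k-1)\sigma$, we have $g(c)\le0$ for $c\ge\sigma$. For $1\le c<\sigma$,
\[
g(c)\le(k-1)(\sigma-c)q^c\le\Delta q^\sigma\max_{y\ge0}y2^{-y}\le0.11\,tq^{n-m}.
\]
Hence $\Lambda\le b/4$.
\end{proof}

\subsection{The case of square blocks}

For integers $c\ge1$ we will use the inequality
\begin{equation}\label{eq:step}
\frac{q^{c+1}-1}{c+1}\ge\frac{q+1}{2}\cdot\frac{q^c-1}{c}.
\end{equation}
It is equivalent to $(c-1)(1+q^c)\ge2(q+\dots+q^{c-1})$, which follows from $1+q^c\ge q^j+q^{c-j}$.

\begin{theorem}\label{thm:sharp}
Let $s\ge2$, $q^{s-1}\le t<q^s$ and $s\mid m$. Put $A=A_q(t;m,m,tm-\Delta)$ and $k=\lfloor\Delta/s\rfloor+1$. There is a linear code of distance $tm-\Delta$ with $q^{mk}$ codewords, and the following hold.
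\begin{enumerate}
\item[(i)] If $t=q^s-1$ and $k<(q-1)(s-1)$, then $q^{mk}\le A\le 3qs\cdot q^{mk}$.
\item[(ii)] Let $s\mid\Delta$, $k<t$ and $\varepsilon=\dfrac{3(k-1)q^{s-1}}{s(t-k)}$. If $\varepsilon<1$, then $q^{mk}\le A\le q^{mk}/(1-\varepsilon)$. If $\varepsilon<1-1/q$, then the largest dimension of an $\F_q$-linear code of this distance is $mk$.
\item[(iii)] If $s\to\infty$, $\Delta/s\to\infty$ and $\Delta=t^{o(1)}$, then $\log_qA=(1+o(1))\,m\Delta/s$.
\end{enumerate}
\end{theorem}

In (ii) we have $\varepsilon\to0$ if $k=o(s)$. When $t=q^s-1$, it is enough that $k=o(qs)$.

\begin{proof}
The linear code is given by Lemma~\ref{lem:lift}. Part (iii) then follows from Corollary~\ref{cor:log}, where $\sigma=(1-o(1))s$. For the other parts we apply Theorem~\ref{thm:main} with the given $k$. Since $t<q^m$, the number $b=(t-k+1)(1-q^{-m})$ satisfies $t-k\le b\le t$.

(ii) Here $\Delta=(k-1)s$, so $g(c)=(k-1)(s-c)(q^c-1)/c$. This is nonpositive for $c\ge s$. For $c=s-j$ with $1\le j<s$, inequality~\eqref{eq:step} and $j(2/3)^{j-1}\le4/3$ give
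\[
g(c)\le(k-1)\,j\Bigl(\frac{2}{q+1}\Bigr)^{j}\,\frac{q^s-1}{s}\le\frac{3(k-1)q^{s-1}}{s}.
\]
Thus $\Lambda\le\varepsilon b$. If $\varepsilon<1-1/q$, then $A<q^{mk+1}$, which settles the linear case.

(i) As $A$ is nondecreasing in $\Delta$, we may assume $\Delta=ks-1$.

\emph{Case $k<s$.} The hypothesis gives $s\ge k+2$ if $q=2$. Hence $q^s\ge2^{k+2}$ for every $q$. Put $y=q^{\Delta/k}=q^{s-1/k}$. We claim that $\Lambda''=g(\Delta/k)=y-1$.

For $k=1$ this holds because $g$ is increasing. For $k\ge2$ we have $y\ge2^{k+1}$: indeed $y\ge2^{s-1}$ if $q=2$, and $y\ge3^{k+1/2}$ if $q\ge3$. Therefore
\[
g\bigl(\Delta/(k+1)\bigr)=2y^{k/(k+1)}-2\le y-2<g(\Delta/k).
\]
For $i\ge1$, the coefficient of $c^i$ in the power series of $g$ has the sign of $\Delta\ln q-(k-1)(i+1)$. These signs change at most once, from positive to negative, and hence so does the sign of $g'$ on $(0,\infty)$. By the last display, $g$ increases on $(0,\Delta/(k+1)]$. This proves the claim.

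Using $1-q^{-1/k}\ge1-2^{-1/k}\ge1/(2k)$ and $k^2\le\frac98\,2^k$, we get
\[
b-\Lambda\ge q^s(1-q^{-1/k})-k\ge q^s\Bigl(\frac1{2k}-\frac{k}{2^{k+2}}\Bigr)\ge\frac{q^s}{5k}.
\]
So $b/(b-\Lambda)\le5k\le3qs$.

\emph{Case $k\ge s$.} Now the hypothesis forces $q\ge3$. We have
\[
g(c)=\bigl((k-1)(s-c)+s-1\bigr)\frac{q^c-1}{c},
\]
which is nonpositive for $c\ge s+1$. If $1\le c\le s-2$, replacing $c$ by $c+1$ at most halves the first factor, and by~\eqref{eq:step} it at least doubles the second. Hence $\Lambda'=\max\{g(s-1),g(s)\}$. Since $k-1\le(q-1)(s-1)-2$,
\[
g(s)=t-\frac ts,\qquad g(s-1)\le t-(q-1)-\frac{2(q^{s-1}-1)}{s-1}.
\]
For $q\ge3$ and $j\ge1$ one has $q^j-1\ge2j(j-1)(q-1)$. We use this with $j=s$ and $j=s-1$, together with $b\ge t-(q-1)(s-1)$, to obtain
\[
b-g(s)\ge\frac{t}{2s},\qquad b-g(s-1)\ge\frac{q^{s-1}-1}{s-1}\ge\frac{t}{2qs}.
\]
So $b/(b-\Lambda)\le2qs$.
\end{proof}

Table~\ref{tab} gives an example. In each row, none of the bounds of~\cite{BGR} is below half the Singleton bound. No induced bound can be below the Singleton bound, because Reed--Solomon codes of length $310$ exist over $\F_{2^{10}}$.

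\begin{table}[ht]
\centering
\begin{tabular}{|cc|c|c|c|}
\hline
$d$ & $k$ & Lemma~\ref{lem:lift} & Theorem~\ref{thm:main} & Singleton\\
\hline
305 & 2 & $2^{20}$ & $1.19\cdot2^{20}$ & $2^{60}$\\
301 & 2 & $2^{20}$ & $3.60\cdot2^{20}$ & $2^{100}$\\
300 & 3 & $2^{30}$ & $1.48\cdot2^{30}$ & $2^{110}$\\
296 & 3 & $2^{30}$ & $6.34\cdot2^{30}$ & $2^{150}$\\
\hline
\end{tabular}
\caption{Lower and upper bounds for $31$ binary blocks of size $10\times10$.}\label{tab}
\end{table}

Without the divisibility hypothesis we still determine the order of $\log_qA$.

\begin{proposition}\label{prop:allm}
Fix $0<\eta<1$. Let $q^{s-1}\le t<q^s$ with $s\le m$, and let $\Delta\le t^{1-\eta}$. Then
\[
\log_qA_q(t;m,m,tm-\Delta)=\Theta\bigl(m(1+\Delta/s)\bigr),
\]
with implied constants depending only on $\eta$.
\end{proposition}
\begin{proof}
In Corollary~\ref{cor:log} we have $\sigma\ge\eta(s-1)-3$. That corollary gives the upper bound when $s$ is large and $\Delta\ge1$. The Singleton bound gives it otherwise.

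Lemma~\ref{lem:lift}, applied with $m$ in place of $s$, yields $q^{m(\lfloor\Delta/m\rfloor+1)}$ codewords. This suffices if $m<6s$ or $\Delta<36s$. In the remaining case put $k=\lfloor\Delta/(36s)\rfloor$ and $a=\min\{s,\lfloor m/(3s)\rfloor-1\}\ge1$. Then $a(a+1)\le m/3$. By the Chinese remainder theorem, $m=m'+m''$ with $a\mid m'$, $(a+1)\mid m''$ and $m',m''\in[m/3,2m/3]$.

Each of $m'$ and $m''$ has a divisor in $[s,6s]$. If $a=s$, take $a$ and $a+1$. Otherwise take $m'/a$ and $m''/(a+1)$. Since $3k\le t$, Lemma~\ref{lem:lift} gives codes with blocks of sizes $m'$ and $m''$, having $q^{3km'}$ and $q^{3km''}$ codewords, whose nonzero differences satisfy $\sum_ic_i\le18ks$. Match $q^{mk}$ codewords of the first code bijectively with codewords of the second, and form block-diagonal matrices. The nonzero differences of the resulting code satisfy $\sum_ic_i\le36ks\le\Delta$.
\end{proof}

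\begin{remark}
We do not know whether the exponent $mk$ in Theorem~\ref{thm:sharp}(i) remains correct for every fixed $\Delta$ as $m\to\infty$, or whether the hypothesis $s\mid m$ can be dropped there. Some restriction on $\Delta$ is necessary, as the case $d=1$ shows.
\end{remark}

\subsection{The case of a growing number of blocks}

Fix $q$ and $m\ge n\ge2$. Put $Q=q^m$ and $\theta=1-1/Q$, and define the \textbf{asymptotic rates}
\[
\alpha(\delta)=\limsup_{t\to\infty}\frac{\log_QA_q(t;n,m,\lceil\delta nt\rceil)}{nt},\qquad
\alpha^H(\delta)=\limsup_{t\to\infty}\frac{\log_QA_Q^H(t,\delta t)}{t}.
\]
Let $H_Q$ be the $Q$-ary entropy function. The map $\kappa(\delta)=\frac1Q\bigl(\sqrt{(Q-1)(1-\delta)}-\sqrt\delta\bigr)^2$ is an involution of $[0,\theta]$. The first MRRW bound~\cite{MRRW,Aal} induces $\alpha(\delta)\le\alpha^H(\delta)\le H_Q(\kappa(\delta))$.

In this subsection we choose nonzero vectors $v_i\in\F_q^n$ independently and uniformly, and we map $X$ to the word $vX=(v_1X_1,\dots,v_tX_t)$ of length $t$ over $\F_q^m$.

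\begin{theorem}\label{thm:mrrw}
Put $z_0=\min_{1\le c\le n-1}\dfrac{c\,(q^n-q^c)}{(n-c)(q^c-1)}>1$. Then
\[
\alpha(\delta)\le\frac1n\,H_Q(\kappa(\delta))\qquad\text{for }\ \frac{Q-1}{Q-1+z_0}<\delta<\theta .
\]
\end{theorem}

For binary $2\times2$ blocks, this halves the induced bound for all $3/5<\delta<3/4$. At $\delta=0.65$ the bound drops from $0.0562$ to $0.0281$.

\begin{proof}
Fix $\delta'<\delta$ in the same interval. Put $\kappa=\kappa(\delta')$ and $z=(Q-1)(1-\delta')/\delta'$, so that $1<z<z_0$. Throughout, $t$ is large.

\emph{Step 1: the weight of $vX$.} Let $\srk(X)\ge\delta nt$, and let $\pi(w)$ be the probability that $vX$ has Hamming weight $w$. After normalization, $\pi(w)z_0^{-w}$ is the distribution of a sum of independent Bernoulli variables with means
\[
\frac{q^n-q^{c_i}}{q^n-q^{c_i}+z_0(q^{c_i}-1)}\ge\frac{n-c_i}{n},\qquad c_i=c_i(X).
\]
Its mean is thus at least $\delta t$. Such a distribution is unimodal, with a mode within $1$ of its mean~\cite{Dar}. Hence
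\begin{equation}\label{eq:tail}
\pi(w-1)\le\pi(w)/z_0\qquad\text{for }w\le\delta t-1 .
\end{equation}

\emph{Step 2: the polynomial.} We use the spectral form of the MRRW construction; compare~\cite{BN}. Let $\mu(w)=\binom tw(Q-1)^wQ^{-t}$. Let $p_j$ be the Krawtchouk polynomials, orthonormal with respect to $\mu$ and positive at $0$. Then $p_j(0)^2=\binom tj(Q-1)^j$. In this basis, multiplication by $w$ is a symmetric tridiagonal matrix $J$ with
\[
J_{jj}=\frac{(Q-1)(t-j)+j}{Q},\qquad J_{j,j+1}=-\frac{\sqrt{(Q-1)(j+1)(t-j)}}{Q}.
\]
For $j=\kappa t+O(1)$, these entries divided by $t$ tend to limits $a_0$ and $-a_1$, where $a_1>0$ and $a_0-2a_1=\delta'$. Fix $\delta'<\tau<\tau_1<\tau_2<\min\{\delta,a_0+2a_1\}$, and fix $L$ with $a_0-2a_1\cos\frac{\pi}{L+1}<\tau$. Let $\omega$ be the unit vector proportional to $(\sin\frac{\pi \ell}{L+1})_{\ell=1}^L$, and set
\[
\psi=\sum_{\ell=1}^L\omega_\ell\,p_{\lfloor\kappa t\rfloor-\ell},\qquad f(w)=(\tau t-w)\psi(w)^2 .
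\]
In the basis $(p_j)$, each coefficient of $(\tau t-w)\psi$ is at least the corresponding coefficient of $\psi$. Products of Krawtchouk polynomials have nonnegative coefficients in this basis. So $f$ has nonnegative coefficients, and its coefficient at $p_0=1$ is at least $1$. Moreover, $f(0)\le Q^{t(H_Q(\kappa)+o(1))}$.

\emph{Step 3: a point where $f$ is strongly negative.} Consider $w/t$ under the probability measure $\psi^2\mu$. Its $r$-th moment is $\langle\psi,(J/t)^r\psi\rangle$, which tends to
\[
\frac1{2\pi}\int_0^{2\pi}(a_0-2a_1\cos\varphi)^r\,\Bigl|\sum_\ell\omega_\ell e^{i\ell\varphi}\Bigr|^2\,d\varphi .
\]
The limit distribution gives positive mass to $(\tau_1,\tau_2)$. Hence some integer $w_1\in(\tau_1t,\tau_2t)$ satisfies $\psi(w_1)^2\mu(w_1)=\Omega(1/t)$.

\emph{Step 4: the positive part of $f$.} We claim that
\begin{equation}\label{eq:psi}
\psi(w)^2\le z^{w_1-w}/\mu(w_1)\qquad\text{for }0\le w\le w_1 .
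\end{equation}
For $w\ge\delta't$ this follows from $\psi(w)^2\mu(w)\le1$ and $\mu(w+1)\le z\mu(w)$. For smaller $w$ we use the difference equation
\[
(Q-1)(t-w)\,p_j(w+1)=\bigl((Q-1)(t-w)+w-Qj\bigr)p_j(w)-w\,p_j(w-1).
\]
Put $\rho=z^{-1/2}$. The expression $(Q-1)(t-w)(1-\rho)-w(1/\rho-1)$ decreases in $w$ and equals $Q\kappa t$ at $w=\delta't$. Induction on $w$ therefore gives $p_j(w+1)\ge\rho\,p_j(w)>0$ for $j\le\kappa t$ and $0\le w\le\delta't$. So $\psi(w)^2\le z\,\psi(w+1)^2$ in this range, and~\eqref{eq:psi} follows.

\emph{Step 5: conclusion.} By~\eqref{eq:tail} and~\eqref{eq:psi}, uniformly in $X$,
\[
\sum_w\pi(w)f(w)\le\frac{\pi(w_1)}{\mu(w_1)}\Bigl(t\sum_{w\le\tau t}(z/z_0)^{w_1-w}-\psi(w_1)^2\mu(w_1)\Bigr)\le0,
\]
because the inner sum is exponentially small in $t$. Let $\mC$ be a code of distance at least $\delta nt$ and size $M$. For every $v$, Delsarte's inequalities for the multiset $v\mC$ give
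\[
M^2\le\sum_{X,Y\in\mC}f\bigl(\operatorname{wt}(v(X-Y))\bigr).
\]
Averaging over $v$ yields $M\le f(0)$. Finally, let $\delta'\to\delta$.
\end{proof}

The factor $1/n$ is the correct one in the following sense. The lower bound below is the usual concatenation; see for instance~\cite{Lao}.

\begin{proposition}\label{prop:transfer}
Let $A=A_q(t;n,m,d)$. Then $A\ge A^H_Q(t,d/n)$. If $\log_qA<d$, then also $A\le2A^H_Q\bigl(t,(d-\log_qA)/n\bigr)$. Consequently, as $\varepsilon\to0^+$,
\[
\frac1n\,\alpha^H(\theta-\varepsilon)\le\alpha(\theta-\varepsilon)\le\frac1n\,\alpha^H\bigl(\theta-(1+o(1))\varepsilon\bigr).
\]
\end{proposition}
\begin{proof}
Replace each symbol of $\F_Q$ by the first $n$ rows of its multiplication matrix. Distinct symbols are then at rank distance $n$, which proves the lower bound.

Now take an optimal code. For distinct codewords $X$ and $Y$, let $a$ be the number of positions where $vX$ and $vY$ agree. By independence,
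\[
\mathbb E\,q^{na}=\prod_i\bigl(1+x_i(X-Y)\bigr)\le q^\Delta .
\]
So $na>\Delta+\log_qA$ has probability at most $1/A$. For some $v$, at most $A/2$ unordered pairs have this property. Delete one codeword from each such pair. The remaining words $vX$ are at Hamming distance at least $(d-\log_qA)/n$.

It follows that $\alpha(\delta)\le\alpha^H(\delta')/n$ whenever $0<\delta'<\delta-m\alpha(\delta)$. The last claim holds because $\alpha(\theta-\varepsilon)=O(\varepsilon^2\log(1/\varepsilon))$ by the MRRW bound.
\end{proof}

In particular, any improvement of Theorem~\ref{thm:mrrw} would improve the first MRRW bound for $Q$-ary Hamming-metric codes at the same $\delta$. See~\cite{Barg} for the recent improvements of that bound in the binary case.

\section{Applications to MSRD and Nearly MSRD Codes}\label{sec:msrd}

The eigenvalue bounds of~\cite{AKR} exclude certain MSRD codes of distance three and four. The next result applies to larger distances, and it also excludes codes that are only close to being MSRD.

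\begin{theorem}\label{thm:defect}
Put $D=\lfloor d/n\rfloor$ and $\beta=q^m(q-1)/(q^n-1)$. For every integer $j\ge1$ with $2j\le\Delta$ and $j(1+\beta)<D$,
\[
A_q(t;n,m,d)\le\frac{D-j}{D-j(1+\beta)}\;q^{m(\Delta+1-j)} .
\]
\end{theorem}
\begin{proof}
List the $N$ rows block by block. A code of size $M$ has a subcode of size at least $Mq^{-m(\Delta-2j)}$ that is constant on the last $\Delta-2j$ rows. Deleting these rows does not change the distances in the subcode. The new space has $d+2j$ rows and at least $D$ complete blocks.

Apply Theorem~\ref{thm:main} in this space with $k=j+1$. Then $g(c)=(2j/c-j)(q^c-1)$, so $\Lambda'=j(q-1)$. Moreover $b\ge(D-j)(q-1)/\beta$, and the bound follows.
\end{proof}

\begin{corollary}\label{cor:rate}
For all $0<\delta<1$,
\[
\alpha(\delta)\le\max\Bigl\{1-\delta-\frac{\delta}{n(1+\beta)},\ \frac{1-\delta}{2}\Bigr\}.
\]
In particular, for fixed $q$ and $\delta$ and all sufficiently large even $n=m$, we have $\alpha(\delta)<\alpha^H(\delta)$.
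\end{corollary}
\begin{proof}
Take $j=\lfloor(1-\eta)\min\{D/(1+\beta),\Delta/2\}\rfloor$ in Theorem~\ref{thm:defect}. Let $t\to\infty$ and then $\eta\to0$.

For $n=m$ we have $\beta\le q$, so $\alpha(\delta)\le1-\delta-\delta/((q+1)m)$ when $m$ is large. For even $m$, the Tsfasman--Vl\u{a}du\c{t}--Zink bound~\cite{TVZ} gives $\alpha^H(\delta)\ge1-\delta-1/(q^{m/2}-1)$.
\end{proof}

For these parameters, Corollary~\ref{cor:rate} is stronger than every possible induced bound. It is also stronger than the Sphere-Packing bound, whose rate tends to $(1-\delta/2)^2>1-\delta$ as $m\to\infty$, and than the Ratio-Type bound, whose rate tends to $1$ by Proposition~\ref{prop:rt}.

\begin{remark}
We do not claim to improve the values for $d=3,4$ tabulated in~\cite{AKR}. The bounds on $t$ in~\cite[Section~6]{AKR}, for MSRD codes with $d=3$, $\bfn=(n,1,\dots,1)$ and $\bfm=(m,1,\dots,1)$, cannot be improved.

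To see this, let $H$ embed $\F_q^{1\times m}$ as a hyperplane of $\F_q^{m+1}$ if $n=1$. If $n\ge2$, let $H\colon\F_q^{n\times m}\to\F_q^{2m}$ be a linear surjection whose kernel contains no matrix of rank $1$ or $2$; such a map exists by~\cite{Del78}. For each projective point of the target not spanned by the image of a rank-one matrix, add a $1\times1$ block and map it onto that point. The kernel of the extended map is MSRD of distance $3$. The number of added blocks is $q^m$ if $n=1$, and $\frac{q^{2m}-1}{q-1}-\frac{(q^n-1)(q^m-1)}{(q-1)^2}$ otherwise. In each case $t$ equals the bound of~\cite{AKR}.
\end{remark}

\end{document}
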